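\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{conjecture}[prop]{Conjecture}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gh}{\ensuremath{\mathcal{GH}}}
\newcommand{\thicksub}[1]{\mathbf{thick}\langle#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title{The Generating Hypothesis and Two-Cell Complexes}
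\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55P42; Secondary: 18G80, 16E50, 55Q45}

\begin{abstract}
Let $S$ be an object of a triangulated category. Lockridge showed that if $\pi_*S$ is commutative and concentrated in even degrees, then the generating hypothesis holds exactly when $\pi_*S$ is von Neumann regular. We allow elements of odd degree. If $\pi_*S$ is graded commutative, connective and of finite type over the $p$-adic integers, we prove that the generating hypothesis holds if and only if it holds for maps between two-cell complexes. It follows that Freyd's original conjecture is equivalent to its special case for two-cell complexes, and to two conditions on annihilators and triple Toda brackets in the stable stems. We also remove commutativity from Lockridge's theorem, and we show that every connective commutative ring spectrum is a retract of one that satisfies the generating hypothesis.
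\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The following conjecture was made by Freyd in \cite[\S 9]{freyd}.

\begin{conjecture}[The Generating Hypothesis]\label{freydgh}
A map between finite spectra that induces zero on all stable homotopy groups is null.
\end{conjecture}

\noindent It is still open. It would imply that $\pi_*$ is full on finite spectra and that the $p$-completed stable homotopy ring is self-injective (\cite{freyd}, \cite{hovey}). Many of its analogues have been decided: for derived categories of rings (\cite{lockridge}, \cite{hlp}), for stable module categories (\cite{bccm}, \cite{ccm}), $K(n)$-locally (\cite{barthel}), and recently for $BP_*BP$-comodules, cellular $\mathbb{C}$-motivic spectra and equivariant spectra (\cite{mx}, \cite{msxz}). The counterexamples in these settings are often small. Those of \cite{lockridge}, and some of those in \cite{msxz}, are maps between complexes with two cells. We will show that if Conjecture \ref{freydgh} has a counterexample, then it has one of this size.

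We work in the framework of Lockridge \cite{lockridge}. Let $\D$ be a triangulated category with a distinguished object $S$. Put $\pi_nX=[\Sigma^nS,X]$ and $R=\pi_*S$, and let $\T=\thicksub{S}$ be the thick subcategory generated by $S$. For $x\in R$, let $S/x$ be the cofiber of $x\colon\Sigma^{|x|}S\to S$.

\begin{defn}
A \emph{sphere} is a suspension of $S$, a \emph{free object} is a finite sum of spheres, and a \emph{two-cell complex} is a suspension of some $S/x$. A map $f$ is a \emph{ghost} if $\pi_*f=0$. The \emph{generating hypothesis} \gh\ asserts that every ghost between objects of $\T$ is zero.
\end{defn}

The main theorem of \cite{lockridge} says that if $\D$ has coproducts and $R$ is commutative and concentrated in degree zero, or in even degrees, then \gh\ is equivalent to von Neumann regularity of $R$. Its proof extracts two necessary conditions from maps between two-cell complexes. It then shows that they force every object of $\T$ to be a retract of a free object. That route is closed for spectra, where Moore spectra are not such retracts. Moreover, once $R$ has elements of odd degree, the ring alone no longer determines whether \gh\ holds (\cite[\S 3]{hl}).

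Our main result is that two-cell complexes nevertheless suffice. We say that $R$ has \emph{finite type} if $\T$ is linear over the $p$-adic integers $\Zp$ and each $R_n$ is a finitely generated $\Zp$-module. We say that $R$ is \emph{connective} if $R_n=0$ for $n<0$.

\begin{thmA}
Suppose that $R=\pi_*S$ is graded commutative, connective and of finite type. The following are equivalent.
\begin{enumerate}
\item \gh\ is true in $\D$.
\item The functor $\pi_*$ from $\T$ to $R$-modules is fully faithful.
\item Every ghost between two-cell complexes is zero.
\end{enumerate}
If $R_0$ is local, they are also equivalent to the conjunction of the following two criteria.
\begin{itemize}
\item \emph{(Annihilator Criterion)} If $x,y\in R$ and $\ann(x)\subseteq\ann(y)$, then $y\in(x)$.
\item \emph{(Bracket Criterion)} If $w,x\in R$ are nonzero, $wx=0$, and $\psi\colon S/x\to\Sigma^{-|w|}S$ is any extension of $w$, then the ideal $\im\pi_*\psi$ is contained in neither $(w)$ nor $(x)$.
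\end{itemize}
\end{thmA}

\noindent The ideal $\im\pi_*\psi$ consists of the values of the Toda brackets $\langle w,x,\alpha\rangle$, for $\alpha\in\ann(x)$, formed with the null-homotopy of $wx$ given by $\psi$. The equivalence of (1) and (2) follows Freyd and Hovey. What is new is the sufficiency of (3) and of the criteria.

\begin{cor}\label{classical}
Conjecture \ref{freydgh} is true if and only if it is true for maps between two-cell complexes. This is so if and only if the $p$-complete sphere spectrum satisfies the Annihilator Criterion and the Bracket Criterion for every prime $p$.
\end{cor}

The number of cells in Theorem A cannot be lowered on either side. Ghosts out of a sphere always vanish. In the derived category of $\Z/p^2$, all ghosts into a sphere vanish, yet \gh\ fails (\cite[2.4]{lockridge}).

Our second theorem contains Lockridge's, and needs neither commutativity nor coproducts. A module is \emph{FP-injective} if every homomorphism to it from a finitely generated submodule of a finitely generated free module extends over the free module.

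\begin{thmB}
Suppose that $R=\pi_*S$ is concentrated in degrees divisible by $d$, where $d=0$ or $d\geq2$. Then \gh\ is true in $\D$ if and only if $R$ has weak dimension at most one and all finitely presented right $R$-modules are FP-injective. The functor $\pi_*$ is fully faithful on $\T$ if and only if $R$ is von Neumann regular. For graded commutative $R$ these conditions coincide.
\end{thmB}

\noindent For the derived category of an ungraded ring, this is due to Hovey, Lockridge and Puninski (\cite[1.3, 2.1]{hlp}), whose proof uses chain complexes. We also settle two points that they leave open: the same criterion holds in the derived category of any graded ring, and it is not left-right symmetric.

In the earlier examples known to us where $R$ is graded commutative and \gh\ holds, every object of $\T$ is a retract of a free object. Our third theorem shows that the conditions of Theorem A can be met in a nontrivial way. By a commutative ring spectrum we mean an $E_\infty$-ring.

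\begin{thmC}
Let $A$ be a connective commutative ring spectrum, and let $\Gamma$ be a set of positive integers containing arbitrarily long intervals. Then $A$ is a retract of a commutative ring spectrum $B$ such that \gh\ is true for $B$-modules and $\pi_nA\to\pi_nB$ is an isomorphism for $n\notin\Gamma$. If the groups $\pi_nA$ are all finitely generated over $\Z$, or all finitely generated over $\Zp$, then $B$ can be chosen so that every $\pi_nB/\pi_nA$ is finite.
\end{thmC}

\noindent One consequence is a conjecture of Shepperson and Strickland on self-injective rings (Corollary \ref{ssconj}). Another is that finite type cannot be omitted from Theorem A (Proposition \ref{needfinite}). We do not know whether connectivity can be omitted, and we do not decide Conjecture \ref{freydgh} itself.

In \S 2 we show that the two criteria are necessary. In \S 3 we deduce from them that $R$ is self-injective, and in \S 4 we pass from two cells to arbitrarily many, proving Theorem A and Corollary \ref{classical}. Theorems B and C are proved in \S 5 and \S 6. Two limiting examples are given in \S 7.

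\section{Generalities and Criteria}

Rings and modules are graded, elements and ideals are homogeneous, and modules are right modules unless we say otherwise. We write $f_*$ for $\pi_*f$, and we often use the same letter for a map and its suspensions. The cofiber sequence of a map $u$ is written
\[ X\xrightarrow{\;u\;}Y\xrightarrow{\;j\;}C(u)\xrightarrow{\;q\;}\Sigma X. \]
A \emph{cell object} is one obtained from $0$ by finitely many times taking the cofiber of a map from a sphere. Every object of $\T$ is a retract of a cell object. If $F$ is free, then $[F,Y]=\Hom_R(\pi_*F,\pi_*Y)$. If $R$ has finite type, then $[X,Y]$ is a finitely generated $\Zp$-module for all $X,Y\in\T$. For maps $a\colon F\to G$ and $b\colon F'\to G$, the octahedral axiom gives
\begin{equation}\label{octa}
C\bigl((a,b)\colon F\oplus F'\to G\bigr)\cong C\bigl(jb\colon F'\to C(a)\bigr).
\end{equation}

The next two propositions relate ghosts to injectivity. The arguments go back to \cite{freyd} and \cite{hovey}; see also \cite[2.4]{hlp} and \cite[\S 3]{ss}.

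\begin{prop}\label{extension}
Let $a\colon F\to G$ be a map of free objects and let $Y\in\T$. All ghosts $\Sigma^{-1}C(a)\to Y$ vanish if and only if every $y\colon F\to Y$ with $\ker a_*\subseteq\ker y_*$ factors through $a$. This holds for all $a$ if and only if $\pi_*Y$ is FP-injective.
\end{prop}
\begin{proof}
Let $\delta\colon\Sigma^{-1}C(a)\to F$ be the fiber of $a$. A ghost out of $\Sigma^{-1}C(a)$ vanishes on $\Sigma^{-1}G$, so it has the form $y\delta$. Since $\im\delta_*=\ker a_*$, the map $y\delta$ is a ghost exactly when $\ker a_*\subseteq\ker y_*$. It is zero exactly when $y$ factors through $a$. The last assertion is the definition of FP-injectivity, applied to $\im a_*\subseteq\pi_*G$.
\end{proof}

\begin{prop}\label{injective}
Let $Y\in\T$.
\begin{enumerate}
\item If $\pi_*Y$ is injective, then $[W,Y]\to\Hom_R(\pi_*W,\pi_*Y)$ is bijective for all $W\in\T$.
\item If $R$ has finite type and every homomorphism from a finitely generated right ideal to $\pi_*Y$ extends over $R$, then $\pi_*Y$ is injective.
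\end{enumerate}
\end{prop}
\begin{proof}
In (1), both sides are cohomological functors of $W$, and they agree on spheres. For (2), let $\phi\colon J\to\pi_*Y$ be a homomorphism of degree $e$ on a right ideal. For each finitely generated $J'\subseteq J$, the elements $y\in\pi_eY$ with $\phi(r)=yr$ for all $r\in J'$ form a coset of a $\Zp$-submodule. These cosets are a filtered family of nonempty closed subsets of the compact group $\pi_eY$. They therefore have a common point, and Baer's criterion applies.
\end{proof}

The first of our criteria is due to Freyd for spectra and to Lockridge in general (\cite[2.7]{lockridge}).

\begin{prop}[Annihilator Criterion]\label{anncrit}
Suppose that $R$ is graded commutative and that every ghost between two-cell complexes is zero. If $\ann(x)\subseteq\ann(y)$, then $y\in(x)$.
\end{prop}
\begin{proof}
A sphere is a retract of a two-cell complex. So Proposition \ref{extension} applies with $a=x$ and $Y$ a sphere.
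\end{proof}

The second takes the place of Lockridge's Nilpotence Criterion (\cite[2.5]{lockridge}). His proof uses the case $w=x$ of the map considered below.

\begin{prop}[Bracket Criterion]\label{brcrit}
Suppose that $R$ is graded commutative, that $R_0$ is local, and that every ghost between two-cell complexes is zero. Let $w,x\in R$ be nonzero with $wx=0$, and let $\psi$ be an extension of $w$ over $S/x$. Then $\im\psi_*$ is contained in neither $(w)$ nor $(x)$.
\end{prop}
\begin{proof}
Let $z$ be $w$ or $x$, and suppose that $\im\psi_*\subseteq(z)$. Then
\[ S/x\xrightarrow{\;\psi\;}\Sigma^{-|w|}S\xrightarrow{\;j\;}\Sigma^{-|w|}S/z \]
is a ghost, hence zero. Thus $\psi=z\psi'$ for a map $\psi'$ from $S/x$ to a sphere. The element $t=\psi'j\in R$ satisfies $w=zt$ and $tx=0$. If $z=x$, this gives $w=0$. If $z=w$, then $t\in R_0$ and $w(1-t)=0$. Since $t$ or $1-t$ is a unit, either $x=0$ or $w=0$. Each case is a contradiction.
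\end{proof}

\begin{remark}
If $R$ is concentrated in even degrees, then $\im\psi_*=(w)$. The Bracket Criterion then says that $R$ has no zero divisors, and the two criteria together say that $R$ is a graded field. This is the local case of Lockridge's theorem.
\end{remark}

\section{Self-Injective Rings}

In this section $R$ is graded commutative, connective and of finite type, $R_0$ is local, and both criteria hold. We will mostly use the Annihilator Criterion in its contrapositive form: if $y\notin(x)$, then some element kills $x$ but not $y$.

Let $\m$ be the maximal ideal of $R$. The degree $d$ part of $\m^n$ lies in $\m_0^{n-d}R_d$ for $n\geq d$. Hence $\bigcap_n\m^n=0$ by the Krull intersection theorem.

\begin{prop}\label{uniform}
Any finitely many nonzero elements of $R$ have a common nonzero multiple.
\end{prop}
\begin{proof}
It suffices to treat two elements. Suppose that $x$ and $y$ are nonzero and that $(x)\cap(y)=0$. Choose $n$ with $y\notin\m^n$. If $x\m^n=0$, then some nonzero multiple of $x$ is killed by $\m$, hence by $\ann(y)$. This multiple lies in $(y)$ by the Annihilator Criterion, which is impossible. So there is an $r\in\m^n$ with $rx\neq0$. Since $y\notin(r)$, there is an $s$ with $sr=0$ and $ys\neq0$.

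Let $\psi_0$ be an extension of $s$ over $S/r$. The factorization of $rx$ gives a map $c\colon S/(rx)\to S/r$ with $cj=j$ and $qc=xq$. Then $\psi=y\psi_0c$ is an extension of $ys$ over $S/(rx)$.

Take $g\in\pi_*(S/(rx))$ and $m\in\ann(ys)$. The map $my\psi_0$ vanishes on the bottom cell of $S/r$, so it equals $\kappa q$ for some $\kappa\in R$. Therefore
\[ m\,\psi_*(g)=my\,(\psi_0c)_*(g)=\kappa x\,q_*(g)\in(y)\cap(x)=0. \]
By the Annihilator Criterion, $\psi_*(g)\in(ys)$. Thus $\im\psi_*\subseteq(ys)$, contradicting the Bracket Criterion for the pair $ys$, $rx$.
\end{proof}

For a $\Zp$-module $M$, write $M^\vee=\Hom_{\Zp}(M,\Q_p/\Zp)$. The dual form of Proposition \ref{uniform} lets us combine characters of different degrees.

\begin{prop}\label{characters}
Given $\lambda_i\in R_{d_i}^\vee$ for $1\leq i\leq k$, there are an integer $n$, a character $\mu\in R_n^\vee$ and elements $\rho_i\in R_{n-d_i}$ such that $\lambda_i(r)=\mu(r\rho_i)$ for all $i$ and all $r\in R_{d_i}$.
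\end{prop}
\begin{proof}
Choose $N$ with $p^N\lambda_i=0$ for all $i$. If $r\in R_{d_i}$ and $\lambda_i(r)\neq0$, then $r\notin(p^N)$. So there is a $c\in R$ with $p^Nc=0$ and $rc\neq0$. The same $c$ works for the whole class of $r$ modulo $p^N$ and gives the same product. There are finitely many classes, so we obtain finitely many nonzero products. Let $s$ be a common nonzero multiple of them, put $n=|s|$, and choose $\mu\in R_n^\vee$ with $\mu(s)\neq0$.

The characters $r\mapsto\mu(r\rho)$, for $\rho\in R_{n-d_i}$, form a subgroup $L_i$ of $R_{d_i}^\vee$. If $\lambda_i(r)\neq0$, then $r$ divides $s$, so some member of $L_i$ is nonzero on $r$. Thus $\lambda_i$ vanishes on the common kernel of $L_i$. By Pontryagin duality, $\lambda_i\in L_i$.
\end{proof}

\begin{prop}\label{selfinj}
The ring $R$ is self-injective.
\end{prop}
\begin{proof}
Let $\phi\colon(x_1,\dots,x_k)\to R$ be a homomorphism of degree $e$, and put $d_i=|x_i|+e$. By Proposition \ref{injective}, it suffices to show that the vector $(\phi(x_i))_i$ lies in the $\Zp$-submodule
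\[ \{(tx_i)_i : t\in R_e\}\subseteq R_{d_1}\oplus\dots\oplus R_{d_k}. \]
If it does not, some character $(\lambda_i)_i$ vanishes on the submodule but not on the vector. Take $\mu$ and $\rho_i$ as in Proposition \ref{characters}, and let $x=\sum x_i\rho_i$. This element is homogeneous of degree $n-e$. We have $\mu(tx)=0$ for all $t\in R_e$, whereas $\mu(\phi(x))\neq0$. Hence $\phi(x)\notin(x)$. But $\ann(x)\subseteq\ann(\phi(x))$, contradicting the Annihilator Criterion.
\end{proof}

So far only half of the Bracket Criterion has been used. The other half controls maps from an arbitrary object of $\T$ to a two-cell complex.

\begin{prop}\label{detect}
Let $z\in R$, and let $f\colon W\to S/z$ be a nonzero map in $\T$. Then there is a map $g$ from $S/z$ to a sphere with $gf\neq0$.
\end{prop}
\begin{proof}
If $z=0$, then $S/z$ is free and the assertion is clear. If $qf\neq0$, take $g=q$. So we may assume that $z\neq0$ and that $f=jh$, where $h\colon W\to S$ does not factor through $z$.

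We first find an element $y\in\pi_*W$ with $yz=0$ and $h_*(y)\neq0$. The formula $\zeta(m)=(-1)^{|m||z|}mz$ defines an $R$-linear endomorphism of $\pi_*W$. If there is no such $y$, then $h_*$ vanishes on $\ker\zeta$. As $R$ is injective, $h_*=h'\zeta$ for some homomorphism $h'\colon\pi_*W\to R$ of degree $-|z|$. By graded commutativity, $h_*=(-1)^{|z|}zh'$. By Proposition \ref{injective}(1), $h'$ comes from a map $W\to\Sigma^{|z|}S$, and the last equation holds for maps. So $h$ factors through $z$, a contradiction.

Now extend $y$ to a map $\phi\colon S/z\to\Sigma^{-|y|}W$. Then $h\phi$ extends the nonzero element $h_*(y)$ over $S/z$. By the Bracket Criterion, $\im(h\phi)_*\not\subseteq(z)$. Hence $h_*(m)\notin(z)$ for some $m\in\pi_*W$. Choose $r\in R$ with $rz=0$ and $rh_*(m)\neq0$, and let $g$ be an extension of $r$ over $S/z$. Then $gf=rh\neq0$.
\end{proof}

\section{Attaching Cells}

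We retain the assumptions of \S 3 through Proposition \ref{columns}. Our aim is to extend Proposition \ref{detect} to all targets. To make the induction work, we must keep track of how many spheres are needed.

\begin{defn}
An object $X\in\T$ has \emph{width at most $k$} if, for every finite family of nonzero maps $f_i\colon W_i\to X$ in $\T$, there is a map $g$ from $X$ to a sum of $k$ spheres such that $gf_i\neq0$ for all $i$. A \emph{column of length $k$} is a map from a sphere to a sum of $k$ spheres.
\end{defn}

A sphere has width at most one. Width is unchanged by suspension and is subadditive on direct sums. The next proof adapts the classical argument that an indecomposable injective module is uniform.

\begin{prop}\label{widthone}
If $z\neq0$, then $S/z$ has width at most one.
\end{prop}
\begin{proof}
We first show that for any endomorphism $\theta$ of $S/z$, either $\theta$ or $1-\theta$ is invertible. By connectivity, $\pi_0\Sigma^{|z|+1}S=0$, so $\theta j=jt$ for some $t\in R_0$. Complete $t$ and $\theta$ to an endomorphism $(t',t,\theta)$ of the cofiber sequence of $z$. Then $(t-t')z=0$, so $t-t'\in\m$. If $t$ is a unit, so is $t'$, and $\theta$ is invertible. Otherwise $1-t$ is a unit, and the same argument applies to $1-\theta$.

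Let $f_1\colon W_1\to S/z$ and $f_2\colon W_2\to S/z$ be nonzero. Form the cofiber sequence
\[ W\xrightarrow{(u_1,u_2)}W_1\oplus W_2\xrightarrow{(f_1,-f_2)}S/z, \]
so that $f_1u_1=f_2u_2$. If this map were zero, then $(f_1,0)=\theta\circ(f_1,-f_2)$ for some $\theta$. We would have $(1-\theta)f_1=0$ and $\theta f_2=0$, which is impossible. So some nonzero map factors through both $f_1$ and $f_2$. By induction, some nonzero map $f$ factors through every member of a given finite family of nonzero maps. Apply Proposition \ref{detect} to $f$.
\end{proof}

\begin{prop}\label{attach}
Let $X$ have width at most $k$, let $u\colon P\to X$ be a map from a sphere, and let $f_i\colon W_i\to C(u)$ be a finite family of nonzero maps in $\T$. Then there are a column $a$ of length $k$ and a map $\bar g\colon C(u)\to C(a)$ with $\bar gf_i\neq0$ for all $i$. If $u\neq0$, we may take $a\neq0$.
\end{prop}
\begin{proof}
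Any map $g$ from $X$ to a sum of $k$ spheres gives a column $a=gu$, and a map $\bar g\colon C(u)\to C(a)$ with $\bar gj=jg$ and $q\bar g=q$. If $qf_i\neq0$, then $\bar gf_i\neq0$ for every choice of $g$.

For each remaining $i$, write $f_i=jh_i$. The coset
\[ H_i=h_i+u\circ[W_i,P]\subseteq[W_i,X] \]
does not contain zero. Moreover, $\bar gf_i=jgh_i$ is nonzero exactly when $0\notin gH_i$. The $\Zp$-module $[W_i,X]/u\circ[W_i,P]$ is finitely generated, so for large $N$ the coset $H_i$ is disjoint from $p^N[W_i,X]$. Let $v_i\colon W_i'\to W_i$ be the fiber of $p^N\colon W_i\to W_i$. The kernel of composition with $v_i$ on $[W_i,X]$ is $p^N[W_i,X]$, which has finite index. Hence $H_iv_i$ is a finite set of nonzero maps to $X$.

Choose $g$ so that it kills no member of any of the sets $H_iv_i$, and so that $gu\neq0$ if $u\neq0$.
\end{proof}

\begin{prop}\label{columns}
If $a$ is a nonzero column of length $k$, then $C(a)$ has width at most $k$.
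\end{prop}
\begin{proof}
The case $k=1$ is Proposition \ref{widthone}. Let $k\geq2$, and assume the result for shorter columns. Together with Proposition \ref{attach}, this assumption gives:
\begin{enumerate}
\item[$(*)$] If $X$ has width at most $l$, where $1\leq l<k$, then so does the cofiber of any nonzero map from a sphere to $X$.
\end{enumerate}

We may assume that $a$ is a map $S\to G$, with entries $x_1,\dots,x_k$. If $x_2=0$ or $x_1\in(x_2)$, then after an automorphism of $G$ one entry of $a$ is zero. In that case $C(a)$ is the sum of a sphere and the cofiber of a nonzero column of length $k-1$, and we are done. So assume that $x_2\neq0$ and $x_1\notin(x_2)$.

Let $P=\Sigma^{-|x_1|-|x_2|}S$. By graded commutativity, we can choose the sign in
\[ \phi=(x_2,\pm x_1,0,\dots,0)\colon G\to P \]
so that $\phi a=0$. By \eqref{octa}, $C(\phi)$ is the sum of $k-2$ spheres and the cofiber of the map $\pm jx_1$ from a sphere to a suspension of $S/x_2$. This map is nonzero because $x_1\notin(x_2)$. By Proposition \ref{widthone} and $(*)$, its cofiber has width at most one. Thus $C(\phi)$ has width at most $k-1$.

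Extend $\phi$ to $\bar\phi\colon C(a)\to P$. The octahedral axiom for $\phi=\bar\phi j$ gives a cofiber sequence
\[ \Sigma S\xrightarrow{\;t\;}C(\phi)\longrightarrow C(\bar\phi), \]
in which the composite of $t$ with $q\colon C(\phi)\to\Sigma G$ is $\pm\Sigma a$. So $t\neq0$, and $C(\bar\phi)$ has width at most $k-1$ by $(*)$.

Finally, $\Sigma C(a)$ is the cofiber of $j\colon P\to C(\bar\phi)$. If this map is nonzero, $(*)$ applies again. If it is zero, then $\Sigma C(a)\cong C(\bar\phi)\oplus\Sigma P$. In both cases $C(a)$ has width at most $k$.
\end{proof}

We can now assemble the proof of the main theorem.

\begin{proof}[Proof of Theorem A]
If (1) holds, then every $\pi_*Y$ with $Y\in\T$ is FP-injective by Proposition \ref{extension}, and (2) follows from Proposition \ref{injective}. Clearly (2) implies (3).

Suppose that $R_0$ is local. Then (3) implies the two criteria, by Propositions \ref{anncrit} and \ref{brcrit}. Assume the criteria. By Propositions \ref{attach} and \ref{columns}, attaching a cell by a nonzero map preserves a bound on the width. Attaching one by the zero map raises it by at most one. So every cell object has finite width. Given a nonzero map $f\colon W\to Y$ in $\T$, there is therefore a map $g$ from $Y$ to a sphere with $gf\neq0$. By Propositions \ref{selfinj} and \ref{injective}(1), $gf$ is not a ghost, so neither is $f$. This proves (1).

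It remains to deduce (1) from (3) for general $R_0$. We may pass to the idempotent completion of $\T$, which is triangulated (\cite{bs}). The finite $\Zp$-algebra $R_0$ is a finite product of local rings, and $S$ splits correspondingly as a sum of objects $S_i$. The idempotents are central in $R$, so there are no nonzero maps of any degree between distinct $S_i$. Hence $\thicksub{S}$ is the product of the categories $\thicksub{S_i}$. Each two-cell complex for $S_i$ is a retract of one for $S$, so the local case applies to every factor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
Let $S$ be the sphere spectrum, and write $X_p$ for the $p$-completion of $X$. For finite $X$ and $Y$ we have $[X_p,Y_p]=[X,Y]\otimes\Zp$. In particular, Theorem A applies to $S_p$.

We check that every cell object for $S_p$ is the completion of a finite spectrum. By induction, it suffices to show that for finite $X$, any $u\in\pi_nX_p$ is carried into the image of $\pi_nX$ by an automorphism of $X_p$. If $u$ is torsion, it already lies in this image. Otherwise, choose maps $\alpha\colon\bigvee_rS^n\to X$ and $\beta\colon X\to\bigvee_rS^n$ that are isomorphisms on $\pi_n\otimes\Q$. Then $\beta u$ is a nonzero element of $\Zp^r$. As $\theta$ ranges over the $r\times r$ matrices over $\Zp$, the automorphisms $1+p\alpha\theta\beta$ move $u$ over a nonempty open subset of $\pi_nX_p$. This subset meets the dense image of $\pi_nX$. The case $X=S$ shows also that the two-cell complexes for $S_p$ are exactly the completions of two-cell spectra.

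Homotopy groups detect maps rationally, so all ghosts in $[X,Y]$ and in $[X_p,Y_p]$ are torsion. Completion is an isomorphism on the $p$-primary torsion of $[X,Y]$ and of $\pi_*Y$, and $\pi_*X$ generates $\pi_*X_p$ over $\Zp$. Hence the group of ghosts $X\to Y$ is the direct sum over $p$ of the groups of ghosts $X_p\to Y_p$. Thus Conjecture \ref{freydgh} and its two-cell case are each equivalent to the corresponding statement for all $S_p$. Now apply Theorem A.
\end{proof}

\section{Sparse Rings}

In this section $R$ need not be commutative, connective or of finite type. Consider the following two conditions.
\begin{enumerate}
\item[(F)] If $b\colon F_2\to F_1$ and $a\colon F_1\to F_0$ are maps of finitely generated free modules with $ab=0$, then there is an endomorphism $e$ of $F_1$ with $ae=0$ and $eb=b$.
\item[(I)] Every finitely presented $R$-module is FP-injective.
\end{enumerate}
Condition (F) is the equational criterion for flatness of the modules $\im a$. It therefore says that $R$ has weak dimension at most one (compare \cite[\S 3]{hlp}). The next proposition replaces the chain-level arguments of \cite{hlp}.

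\begin{prop}\label{stabilize}
Assume \textup{(F)}. Let $a\colon F_1\to F_0$ be a map of free objects, and let $u\colon F\to C(a)$ be a map from a free object. Put $a'=(a,0)\colon F_1\to F_0\oplus\Sigma F_1$, so that $C(a')=C(a)\oplus\Sigma F_1$. Then there is an automorphism $\theta$ of $C(a')$ such that $\theta\circ(u,0)$ factors through $j\colon F_0\oplus\Sigma F_1\to C(a')$.
\end{prop}
\begin{proof}
Since $(\Sigma a)qu=0$, there is an endomorphism $e$ of $\Sigma F_1$ with $(\Sigma a)e=0$ and $equ=qu$. Choose $s\colon\Sigma F_1\to C(a)$ with $qs=e$. Then $q(u-squ)=0$, so $u-squ$ factors through $F_0$. The automorphism
\[ \theta=\begin{pmatrix}1&-s\\0&1\end{pmatrix}\begin{pmatrix}1&0\\q&1\end{pmatrix} \]
carries $(u,0)$ to $(u-squ,qu)$.
\end{proof}

The sufficiency of the conditions in Theorem B requires no assumption on degrees.

\begin{prop}\label{sufficient}
If $R$ satisfies \textup{(F)} and \textup{(I)}, then \gh\ is true in $\D$. If $R$ is von Neumann regular, then $\pi_*$ is fully faithful on $\T$.
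\end{prop}
\begin{proof}
Call an object \emph{two-stage} if it is the cofiber of a map of free objects. In the situation of Proposition \ref{stabilize}, the object $C(u)\oplus\Sigma F_1$ is two-stage by \eqref{octa}. By induction on cells, (F) implies that every cell object becomes two-stage after adding a free object. So every object of $\T$ is a retract of a two-stage object.

For the first assertion, it now suffices by Proposition \ref{extension} to show that each $\pi_*C(a)$ is FP-injective. Let $b\colon F\to F'$ be a map of free objects, and let $u\colon F\to C(a)$ satisfy $\ker b_*\subseteq\ker u_*$. On homotopy, $\theta\circ(u,0)$ takes values in the submodule $\coker a'_*$ of $\pi_*C(a')$. This submodule is FP-injective by (I). Hence $\theta\circ(u,0)$ factors through $b$, and so does $u$.

If $R$ is regular, then for every map $a\colon F_1\to F_0$ of free objects there is a $y$ with $aya=a$. Condition (F) holds with $e=1-ya$. Choose $s\colon\Sigma F_1\to C(a)$ with $qs=\Sigma e$. Then $q(1-sq)=0$, so $1=sq+jr$ for some $r\colon C(a)\to F_0$. Thus $C(a)$ is a retract of a free object. So is every object of $\T$, and $\pi_*$ is fully faithful.
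\end{proof}

For the converse, consider the short exact sequence
\begin{equation}\label{ses}
0\longrightarrow\coker a_*\longrightarrow\pi_*C(a)\longrightarrow\Sigma\ker a_*\longrightarrow0.
\end{equation}

\begin{prop}\label{necessary}
Suppose that \eqref{ses} splits for every map $a\colon F_1\to F_0$ of free objects. If \gh\ is true, then $R$ satisfies \textup{(F)} and \textup{(I)}. If $\pi_*$ is fully faithful on $\T$, then $R$ is von Neumann regular.
\end{prop}
\begin{proof}
Under \gh, the module $\pi_*C(a)$ is FP-injective, and so are its summands $\coker a_*$ and $\Sigma\ker a_*$. The first summand gives (I). If $ab=0$, then the inclusion $\im b_*\subseteq\ker a_*$ extends to a homomorphism $\pi_*F_1\to\ker a_*$. This gives (F).

If $\pi_*$ is fully faithful, realize the projection of $\pi_*C(a)$ onto $\coker a_*$ by an endomorphism $\phi$ of $C(a)$. Then $q\phi$ is a ghost, so $\phi=jr$ for some $r\colon C(a)\to F_0$. The restriction of $r_*$ to $\coker a_*$ splits the surjection $\pi_*F_0\to\coker a_*$. Hence all finitely presented modules are projective, and $R$ is regular.
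\end{proof}

\begin{proof}[Proof of Theorem B]
Every $R$-module is the direct sum of its parts in the various residue classes of degrees modulo $d$. In particular, $a$ is a direct sum of maps between free objects generated in a single class $i$. For such a map, the outer terms of \eqref{ses} lie in the distinct classes $i$ and $i+1$. So \eqref{ses} splits, and Propositions \ref{sufficient} and \ref{necessary} give both equivalences.

Suppose that $R$ is graded commutative and satisfies (F) and (I). If $x^2=0$, then (F) gives $e\in R_0$ with $x=ex=xe=0$. So $R$ has no nonzero nilpotent elements, and $\ann(x^2)=\ann(x)$ for all $x$. Since $R$ is FP-injective, $x\in(x^2)$. Thus $R$ is regular, as in \cite[3.2]{lockridge}.
\end{proof}

\begin{remark}
Let $R$ be any graded ring, regarded as a differential graded ring with zero differential. In its derived category \eqref{ses} splits, as one sees from the mapping cone. The conclusions of Theorem B therefore hold there with no restriction on degrees. This case was raised at the end of \cite{hlp}.
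\end{remark}

\section{Commutative Ring Spectra}

For a commutative ring spectrum $A$, we take $\D$ to be the homotopy category of $A$-modules and $S=A$. We write $DX$ for the dual of a cell module $X$. To prove Theorem C, we repeatedly enlarge $A$ by homotopy classes on which a given map is nonzero. Iterated enlargements of ordinary rings are used to force injectivity properties in \cite{prz}, \cite[\S 3]{hlp} and \cite[Theorem 1.4]{ss}.

\begin{prop}\label{colimit}
Let $B$ be the colimit of a sequence $A_0\to A_1\to\cdots$ of commutative ring spectra in which every map has a retraction of commutative ring spectra.
\begin{enumerate}
\item Every map of cell $B$-modules is isomorphic to $f\wedge_{A_n}B$, for some $n$ and some map $f$ of cell $A_n$-modules. A map of two-cell complexes comes from a map of two-cell complexes.
\item The map $f\wedge_{A_n}B$ is zero if and only if $f$ is zero. It is a ghost if and only if $f\wedge_{A_n}A_m$ is a ghost for all $m\geq n$.
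\end{enumerate}
\end{prop}
\begin{proof}
For an $A_n$-module $X$, the group $\pi_*(X\wedge_{A_n}B)$ is the colimit of the groups $\pi_*(X\wedge_{A_n}A_m)$, and the transition maps are injective. This gives the statement about ghosts. It also lets us descend attaching maps one at a time. For the other statements about maps $X\to Y$, apply it to $DX\wedge_{A_n}Y$.
\end{proof}

Say that an $A$-module $M$ \emph{detects} a map $f$ if $f\wedge_AM$ is not a ghost. Call $M$ \emph{$\pi$-finite} if $\bigoplus_n\pi_nM$ is a finite group.

\begin{prop}\label{detectors}
Let $A$ be connective, and let $f\colon X\to Y$ be a nonzero map of cell $A$-modules. Then the Postnikov section $\tau_{\leq l}DX$ detects $f$ for large $l$. Under the finiteness hypothesis of Theorem C, some $\pi$-finite module detects $f$, and there are only countably many $\pi$-finite $A$-modules up to equivalence.
\end{prop}
\begin{proof}
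The map $f\wedge_ADX$ sends the coevaluation class to the nonzero element $f^\sharp\in\pi_0(Y\wedge_ADX)$ adjoint to $f$. Since $Y$ is bounded below, $f^\sharp$ remains nonzero in $\pi_0(Y\wedge_A\tau_{\leq l}DX)$ for large $l$.

Under the finiteness hypothesis, $f^\sharp$ is not divisible by some positive integer $k$. Let $DX/k$ be the cofiber of multiplication by $k$ on $DX$. Then $f^\sharp$ remains nonzero in $\pi_0(Y\wedge_A\tau_{\leq l}(DX/k))$ for large $l$, and $\tau_{\leq l}(DX/k)$ is $\pi$-finite.

There are countably many finite $\pi_0A$-modules up to isomorphism, since each is a module over one of the finite rings $\pi_0A/k$. Every $\pi$-finite module is a finite iterated extension of suspensions of their Eilenberg--Mac Lane modules. A $\pi$-finite module $M$ has a bounded below cell structure with finitely many cells in each dimension. So $[M,M']$ is finite whenever $M'$ is also $\pi$-finite, and the count follows.
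\end{proof}

\begin{proof}[Proof of Theorem C]
Put $A_0=A$. Let $A_{m+1}=A_m\vee M_m$ be the trivial square-zero extension of $A_m$ by a module $M_m$, to be chosen with homotopy concentrated in $\Gamma$. This is a connective commutative $A_m$-algebra with an augmentation to $A_m$ (\cite[\S 7.3.4]{lurie}). Let $B$ be the colimit. Then $A$ is a retract of $B$, and $B\simeq A\vee\bigvee_mM_m$ as a spectrum. By Proposition \ref{colimit}, \gh\ holds for $B$ provided that every nonzero map of cell $A_n$-modules is detected by some $M_m$ with $m\geq n$, regarded as an $A_n$-module.

In general, let $M_m$ be a wedge of suspensions of the modules $\tau_{\leq l}DX$, one for each $l$ and each equivalence class of cell $A_m$-modules $X$. Each of these has its homotopy in a finite interval, so it can be suspended into $\Gamma$. Proposition \ref{detectors} gives the required detection.

Under the finiteness hypothesis, we instead add one $\pi$-finite module at a time. Every $A_n$ then satisfies the same hypothesis, and we enumerate its $\pi$-finite modules as soon as it is constructed. Fix a bijection $m\mapsto(n(m),l(m))$ from $\mathbb{N}$ to $\mathbb{N}^2$ with $n(m)\leq m$. Let $M_m$ be the $l(m)$-th $\pi$-finite $A_{n(m)}$-module, viewed as an $A_m$-module through the retraction $A_m\to A_{n(m)}$, and suspended into $\Gamma\cap[m,\infty)$. Proposition \ref{detectors} again gives the required detection. Only finitely many $M_m$ contribute to each homotopy group of $B$.
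\end{proof}

\begin{example}
Let $A$ be the sphere spectrum, and let $\Gamma$ have density zero and least element larger than a given $N$. We obtain a commutative ring spectrum $B$ satisfying \gh, with $\pi_0B=\Z$ and $\pi_nB$ finite for $n>0$. Its homotopy agrees with the stable stems through degree $N$ and outside a set of density zero. Its unit map is a $K(n)$-equivalence for all $0\leq n<\infty$, because the cofiber is a wedge of $\pi$-finite spectra. The module $B/p$ is not a retract of a free object, since base change along $B\to A$ carries it to the Moore spectrum.
\end{example}

Shepperson and Strickland prove the following statement with $\Z/2$ in place of $\Zp$, and conjecture it as stated here (\cite[Theorem 1.4 and the discussion after it]{ss}).

\begin{cor}\label{ssconj}
Let $R$ be a connective graded commutative ring with $R_0=\Zp$ and $R_n$ finite for $n>0$, and let $N>0$. Then $R$ embeds in a self-injective ring $R'$ with the same properties, in such a way that $R_n=R'_n$ for $n<N$.
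\end{cor}
\begin{proof}
With zero differential, $R$ is a commutative differential graded ring. It therefore determines a commutative ring spectrum $A$ with $\pi_*A=R$. Apply Theorem C with $\Gamma=[N,\infty)$ and put $R'=\pi_*B$. This ring is self-injective by Propositions \ref{extension} and \ref{injective}.
\end{proof}

\section{Variations}

We first show that Theorem A becomes false if the finite type hypothesis is dropped.

\begin{prop}\label{needfinite}
There is a connective commutative $H\mathbb{F}_p$-algebra $B$ for which every ghost between two-cell complexes is zero, but \gh\ is false.
\end{prop}
\begin{proof}
Let $A$ be the commutative ring spectrum determined by $\mathbb{F}_p[t_1,\dots,t_4,u]$ with zero differential, where $|t_i|=0$ and $|u|=2$. Smash products are taken over $A$. Let $J_i$ be the smash product of the fibers of $A\to A[t_l^{-1}]$ for $l\leq i$. Since the $t_l$ form a regular sequence, $\pi_*J_i$ is concentrated in degrees of the parity of $i$. So the four maps
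\[ J_4\to J_3\to J_2\to J_1\to J_0=A \]
are ghosts. The cofiber $L$ of their composite is the finite localization of $A$ away from $K=A/t_1\wedge\dots\wedge A/t_4$. It is a commutative $A$-algebra with $DK\wedge L=0$.

Let $Q_0$ be the connective cover of $L[u^{-1}]$, and let $J$ be the fiber of $A\to Q_0$. Then $J[t_l^{-1}]=0$ for each $l$. Hence $J\wedge J_4\simeq J$, and $J\to A$ factors through $J_4$. A nonzero map $g\colon X\to Y$ of two-cell complexes is adjoint to a nonzero map $X\wedge DY\to A$. The source has four cells, so every composite of four ghosts out of it is zero (the ghost lemma; see \cite{christensen}). The adjoint therefore does not lift to $J$, and $g\wedge Q_0\neq0$.

On the other hand, $\pi_*DK$ is free of rank one over $\mathbb{F}_p[u]$, and $DK\wedge Q_0[u^{-1}]=0$. Multiplying a generator by a large power of $u$ gives a nonzero map $f$ from $K$ to a suspension of $A$ with $f\wedge Q_0=0$. It is a ghost, because $t_1$ kills $\pi_*K$ and acts injectively on $\pi_*A$.

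By Theorem C, $Q_0$ is a retract of a connective commutative ring spectrum $Q$ satisfying \gh. Put $A_m=A\times Q^m$. Let $A_m\to A_{m+1}$ be the identity on the old factors and the composite $A_m\to A\to Q$ on the new one. Let $B$ be the colimit. By Proposition \ref{colimit}, $f\wedge B$ is a nonzero ghost.

Now take a nonzero map between two-cell complexes over $A_m$. If it is nonzero on a factor $Q$, it is not a ghost. Otherwise it is nonzero on the factor $A$. It then becomes nonzero on the new factor $Q$ of $A_{m+1}$, and is not a ghost there. By Proposition \ref{colimit}, every ghost between two-cell complexes over $B$ is zero.
\end{proof}

Finally, the side on which modules are taken in Theorem B matters. This answers a question at the end of \cite{hlp}.

\begin{prop}
There is an ungraded ring $R$ such that \gh\ is true in the derived category of right $R$-modules and false in that of left $R$-modules.
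\end{prop}
\begin{proof}
Let $k$ be a field. We construct $k$-algebras $k[x]=R^{(0)}\to R^{(1)}\to\cdots$ that satisfy (F) and in which $yx=0$ implies $y=0$. Given $\Lambda=R^{(i)}$, let $M$ be the direct sum of a set of representatives of the finitely presented left $\Lambda$-modules. Embed $M$ in an injective left module $E$. Since $\Lambda x$ is free on $x$, we have $xE=E$. Put
\[ Q=\{\phi\in\End_k(E):\phi(M)\subseteq M\},\qquad R^{(i+1)}=\Lambda\times Q. \]
Map $\Lambda$ to $R^{(i+1)}$ by the identity and by its action on $E$. This map has a ring retraction.

In $Q$, the equation $\phi x=0$ implies $\phi=0$ because $xE=E$. To check (F) for $Q$, let $a\colon E^n\to E^m$ be given by a matrix over $Q$. Choose a complement of $\ker a\cap M^n$ in $M^n$, and extend it to a complement of $\ker a$ in $E^n$. The resulting projection $e$ onto $\ker a$ preserves $M^n$, so it is a matrix over $Q$. It satisfies $ae=0$, and $eb=b$ whenever $ab=0$.

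Let $R$ be the colimit. It satisfies (F). Condition (I) says that for matrices $a,b,c$ of compatible sizes, $c(\ker a)\subseteq\im b$ implies $c=bh+h'a$ for some matrices $h,h'$. Suppose that $a,b,c$ are defined over $\Lambda=R^{(i)}$ and that no such $h,h'$ exist. Let $a$ have $n$ columns, and let $L$ be the quotient of the left module of rows $\Lambda^n$ by the row space of $a$. The standard generators of $L$ form a column $v$ with $av=0$. The column $cv$ is not of the form $bw$ with entries of $w$ in $L$: otherwise $w=hv$ for some $h$, and the rows of $c-bh$ would lie in the row space of $a$. The same holds with $M$ in place of its summand $L$.

Choose $m_0\in M$ and a linear map $\lambda\colon E\to k$ with $\lambda(m_0)=1$. The column $\tilde v=\lambda(-)v$ has entries in $Q$ and satisfies $a\tilde v=0$. Evaluating at $m_0$ shows that $c\tilde v\notin\im b$ over $Q$. Thus $c(\ker a)\not\subseteq\im b$ over $R^{(i+1)}$. This persists over $R$, which retracts onto $R^{(i+1)}$. So (I) holds, and \gh\ is true for right modules by Theorem B.

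Right multiplication by $x$ is an injective endomorphism of the left module $R$. If \gh\ were true for left modules, it would split by Proposition \ref{extension}, giving $xt=1$ for some $t\in R$. The retraction $R\to k[x]$ rules this out.
\end{proof}

\end{document}
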